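\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
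\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Fin}{\mathsf{Fin}_*}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\CoAlg}{\mathsf{CoAlg}}
\newcommand{\CoCAlg}{\mathsf{CoCAlg}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\sPSh}{\mathsf{sPSh}}
\newcommand{\WQ}{\mathsf{WQ}}
\newcommand{\OQ}{\mathsf{OQ}}
\newcommand{\opl}{\mathsf{oplax}}
\newcommand{\ai}{{\mathbb{A}_\infty}}
\newcommand{\ei}{{\mathbb{E}_\infty}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}

\title{Weak Monoidal Quillen Pairs and the Rigidification of Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a symmetric monoidal model category for each presentably symmetric monoidal $\infty$-category, in such a way that the Dwyer-Kan localization of the category of weak monoidal Quillen pairs between any two of these models is the $\infty$-category of symmetric monoidal left adjoints. This turns P\'eroux's theorem on the derived functors of such pairs into a classification, which we also prove for oplax monoidal functors. In the same models, strictly coassociative and strictly cocommutative coalgebras present the $\infty$-categories of $\ai$ and $\ei$-coalgebras. In particular, there is a model category of spectra in which coalgebras can be rigidified.
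\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ and $\N$ be symmetric monoidal model categories with cofibrant units. Their Dwyer-Kan localizations $\M_\infty$ and $\N_\infty$ are symmetric monoidal $\infty$-categories. A weak monoidal Quillen pair, in the sense of Schwede and Shipley \cite{SS}, has a left adjoint $L:\M\to\N$ that preserves tensor products only up to a natural weak equivalence. P\'eroux proved in \cite[2.13]{Per} that its derived functor $\LL L:\M_\infty\to\N_\infty$ is symmetric monoidal. This leaves open which symmetric monoidal functors are obtained, and whether the transformations and higher homotopies between them can be seen on the model categories.

Our principal result, Theorem \ref{thm: main}, answers both questions for a suitable choice of models. To each presentably symmetric monoidal $\infty$-category $\cC$ we assign a combinatorial symmetric monoidal model category $\M(\cC)$ presenting it. For all $\cC$ and $\cD$, passage to derived functors is then an equivalence of $\infty$-categories:
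\[
\WQ\big(\M(\cC),\M(\cD)\big)[\W^{-1}]\xrightarrow{\ \simeq\ }\Fun^{L,\otimes}(\cC,\cD).
\]
The left side is the category of weak monoidal Quillen pairs, with the natural weak equivalences inverted. The right side is the $\infty$-category of symmetric monoidal left adjoints. The same holds for oplax monoidal left adjoints. For arbitrary model categories, we also remove the hypothesis on the units from P\'eroux's theorem in Proposition \ref{prop: units}.

The closest earlier results are the following. Nikolaus and Sagave \cite[1.1, 2.8]{NSa} represent every presentably symmetric monoidal $\infty$-category by a model category, and every symmetric monoidal left adjoint by a left Quillen functor between models that depend on that functor. Arakawa \cite[Theorem A]{Ara26} proves Pavlov's conjecture that inverting the monoidal Quillen equivalences between combinatorial symmetric monoidal model categories gives the $\infty$-category of presentably symmetric monoidal $\infty$-categories. This describes the maximal subgroupoid of $\Fun^{L,\otimes}(\cC,\cD)$ by zig-zags of model categories. Here one model is fixed for each $\cC$, no zig-zag of model categories occurs, and we also recover the non-invertible transformations and the oplax functors. Without monoidal structures, and on homotopy categories, statements of this type go back to Dugger \cite{Dug} and Renaudin \cite{Ren}.

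An oplax monoidal functor is a coalgebra over a colored operad. We therefore meet the other question of \cite{Per}: can homotopy coherent coalgebras be replaced by strict ones? They can for Cartesian monoidal structures \cite[3.4]{Per}. They cannot in symmetric spectra, nor in at least one of the two Dold-Kan models of connective modules over a field, see \cite[4.3, 5.5]{Per}, which builds on \cite{PS} and \cite{Sor}. Petersen, Roca i Lucio and Yalin \cite[Theorem C]{PRY} prove rigidification for coalgebras over \emph{cofibrant} differential graded operads over a field, and explain in \cite[1.2]{PRY} why they do not expect a general result for strictly coassociative coalgebras. We show in Theorem \ref{thm: rigid} that $\M(\cC)$ rigidifies both coassociative and cocommutative coalgebras, for every $\cC$. The known failures are thus properties of the chosen models, and they can be removed by monoidal Quillen equivalences (Corollary \ref{cor: replace}).

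Our models are localizations of simplicial presheaves on an ordinary symmetric monoidal category. Models of this shape were obtained by Arakawa in \cite{Ara25}, and delocalizations of $\infty$-operads were obtained in \cite{Pra} and \cite{ACP}. We need more from the indexing category: its strict coalgebras must approximate all homotopy coherent ones, for a class of operads which contains its own opposite. We build it by iterating a Grothendieck construction related to Thomason's homotopy colimit of symmetric monoidal categories \cite{Tho}. The construction is transfinite, and the models are not meant for computation.

Section \ref{sec: derived} recalls what we need about localizations and states the main theorem. Section \ref{sec: approx} constructs the indexing category. Section \ref{sec: coalg} defines $\M(\cC)$ and rigidifies coalgebras. Section \ref{sec: functors} rigidifies functors and completes the proof. Section \ref{sec: spectra} gives the consequences for spectra and for modules.

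\section{The Derived Functor of a Weak Monoidal Quillen Pair}\label{sec: derived}

Model categories have functorial factorizations, and symmetric monoidal model categories are as in \cite[4.2.6]{Hov}. We write $\M_c\subseteq\M$ for the cofibrant objects and $\gamma_\M:\M_c\to\M_\infty$ for the Dwyer-Kan localization. Ordinary categories are identified with their nerves, ``small'' includes ``essentially small'', and full subcategories are closed under equivalences. Large categories are localized in a larger universe. All strong, lax and oplax monoidal functors are symmetric. Oplax functors are called lax comonoidal in \cite{Per}.

\subsection{Localizations and Dense Functors}

\begin{defi}[{\cite[1.3.4.1]{HA}}]
A functor of $\infty$-categories $\alpha:\cV\to\cY$ is a \emph{localization} if it induces an equivalence $\cV[\W^{-1}]\simeq\cY$, where $\W$ is the class of morphisms inverted by $\alpha$.
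\end{defi}

\begin{lem}\label{lem: retract}
Let $H:\cU\to\cV$, $R:\cV\to\cU$ and $\alpha:\cV\to\cY$ be functors. Suppose that $\alpha H$ is a localization, and that $HR$ is joined to the identity by a zig-zag of natural transformations inverted by $\alpha$. Then $\alpha$ is a localization.
\end{lem}

\begin{proof}
Localize $\cU$ and $\cV$ at the morphisms that become invertible in $\cY$. Since $\alpha HR\simeq\alpha$, the three functors descend to functors $\bar H$, $\bar R$ and $\bar\alpha$. Now $\bar H\bar R\simeq\id$, and $\bar\alpha\bar H$ is an equivalence. Hence $\bar H$ has a left and a right inverse, and $\bar\alpha$ is an equivalence.
\end{proof}

\begin{lem}\label{lem: hereditary}
Let $\M$ be a model category and $\cY\subseteq\M_\infty$ a full subcategory. Then $\gamma_\M^{-1}(\cY)\to\cY$ is a localization.
\end{lem}

\begin{proof}
Let $\mathsf U\subseteq\M$ consist of all objects, cofibrant or not, whose homotopy type is in $\cY$. Factorizations of weak equivalences, pushouts of trivial cofibrations and pullbacks of trivial fibrations do not leave $\mathsf U$. So both $\mathsf U$ and $\M$ admit a homotopy calculus of fractions \cite[Section 8]{DK}. By \cite[6.2]{DK}, the mapping spaces of their localizations are the nerves of the categories of zig-zags $X\xleftarrow{\sim}X'\to Y'\xleftarrow{\sim}Y$. For $X$ and $Y$ in $\mathsf U$ these categories coincide, so $\mathsf U[\W^{-1}]\simeq\cY$. Functorial cofibrant replacement allows us to restrict to cofibrant objects.
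\end{proof}

\begin{defi}
Write $\cP(-)$ for presheaves of spaces. A functor $q:\cG\to\cX$ from a small $\infty$-category to a presentable one is \emph{dense} if the restricted Yoneda functor $\cX\to\cP(\cG)$ is fully faithful. Equivalently, every $Y$ in $\cX$ is the colimit of the canonical diagram indexed by $\cG\times_\cX\cX_{/Y}$. A functor $u:\cG\to\cG'$ of small $\infty$-categories is \emph{absolutely dense} if $u^*:\cP(\cG')\to\cP(\cG)$ is fully faithful.
\end{defi}

\begin{rem}\label{rem: dense}
Localizations are absolutely dense. Absolutely dense functors are closed under composition. They are closed under filtered colimits, since limits of fully faithful functors are fully faithful. If $u$ is absolutely dense and $q$ is dense, then $qu$ is dense. Finally, a small full subcategory which contains a dense full subcategory is dense, by transitivity of Kan extensions \cite[4.3.2.8]{HTT}.
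\end{rem}

\subsection{Operads and Coalgebras}

An \emph{operad} is a small colored symmetric operad in sets, regarded as an $\infty$-operad when needed.

\begin{defi}
Let $\mu$ be an infinite cardinal. An operad is \emph{$\mu$-bounded} if it has at most $\mu$ operations, and hence at most $\mu$ colors. It is \emph{locally $\mu$-bounded} if each color is the output of at most $\mu$ operations.
\end{defi}

\begin{defi}[{\cite[2.1]{Per2}}]
For an $\infty$-operad $O$ and symmetric monoidal $\infty$-categories $\cV$ and $\cD$, we set:
\[
\CoAlg_O(\cD)=\Alg_O(\cD\op)\op,\qquad \Fun^{\opl}(\cV,\cD)=\CoAlg_{\cV\op}(\cD).
\]
The symmetric monoidal functors form a full subcategory $\Fun^\otimes(\cV,\cD)$ of $\Fun^{\opl}(\cV,\cD)$. A superscript $L$ indicates the full subcategory of functors whose underlying functor is a left adjoint.
\end{defi}

If $O$ is an operad and $\cD$ is an ordinary category, these are the strict coalgebras. Such a coalgebra $X$ has a map $X(o)\to X(o_1)\otimes\dots\otimes X(o_n)$ for each operation $(o_1,\dots,o_n)\to o$. We use the following known facts.

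\begin{prop}\label{prop: facts}
Let $\cD$ be a symmetric monoidal $\infty$-category.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{\cite[2.2.4.9]{HA}} Every $\infty$-operad $O$ has a symmetric monoidal envelope $\Env(O)$, with $\Fun^\otimes(\Env(O),\cD)\simeq\Alg_O(\cD)$. Its objects are the finite lists of colors. A morphism $(o_1,\dots,o_n)\to(o'_1,\dots,o'_m)$ is a map $f$ of index sets, together with operations $(o_i)_{f(i)=j}\to o'_j$ for all $j$.
\item \textup{\cite[3.2.2.5]{HA}, \cite[2.9]{Per2}} If $\cD$ is presentably symmetric monoidal and $O$ is small, then $\CoAlg_O(\cD)$ is presentable. Its colimits and equivalences are detected by evaluation at the colors.
\item \textup{\cite[3.2.2]{Hin}, \cite[A.5]{NSc}} Let $\W$ be a class of morphisms in a symmetric monoidal $\infty$-category $\cV$, stable under tensoring with objects. Then $\cV\to\cV[\W^{-1}]$ is canonically symmetric monoidal. Restriction identifies the lax monoidal functors $\cV[\W^{-1}]\to\cD$ with the full subcategory of lax monoidal functors $\cV\to\cD$ that invert $\W$. By passing to opposites, the same holds for oplax functors.
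\end{enumerate}
\end{prop}

\subsection{Weak Monoidal Quillen Pairs}

\begin{defi}[{\cite[3.6]{SS}}]
Let $\M$ and $\N$ be symmetric monoidal model categories. Denote by $\OQ(\M,\N)$ the category of oplax monoidal left Quillen functors and monoidal transformations. Such a functor $L$ defines a \emph{weak monoidal Quillen pair} if the maps:
\[
L(X\otimes Y)\longrightarrow LX\otimes LY,\qquad L(Q\I_\M)\longrightarrow L(\I_\M)\longrightarrow\I_\N,
\]
are weak equivalences, for all cofibrant $X$ and $Y$ and every cofibrant replacement $Q\I_\M$ of the unit. These functors form the full subcategory $\WQ(\M,\N)$.
\end{defi}

Suppose that the units are cofibrant. For $L$ in $\OQ(\M,\N)$, the oplax functor $\gamma_\N L:\M_c\to\N_\infty$ inverts weak equivalences, so it descends to $\M_\infty$ by Proposition \ref{prop: facts}(c). The result is a left adjoint by \cite[1.5.1]{Hin}. We obtain a functor:
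\begin{equation}\label{eq: derive}
\LL:\OQ(\M,\N)\longrightarrow\Fun^{L,\opl}(\M_\infty,\N_\infty).
\end{equation}
It inverts exactly the transformations that are weak equivalences on cofibrant objects. The structure maps of $\LL L$ are the images of those of $L$. Hence $\LL L$ is symmetric monoidal if and only if $L$ is in $\WQ(\M,\N)$, which recovers \cite[2.13]{Per}. The hypothesis on the units can be dropped from that theorem.

\begin{prop}\label{prop: units}
Let $\M$ and $\N$ be any symmetric monoidal model categories, and let $L$ be in $\WQ(\M,\N)$. Then the left derived functor $\M_\infty\to\N_\infty$ is symmetric monoidal for the derived tensor products. It is a symmetric monoidal equivalence if $L$ is a Quillen equivalence.
\end{prop}

\begin{proof}
Let $\M^+$ be $\M_c$ with one new object $\mathbf 1$. The morphisms $X\to\mathbf 1$, for $X$ cofibrant, are the morphisms $X\to\I_\M$ of $\M$. The only morphism out of $\mathbf 1$ is its identity. (This is a non-full variant of the category $\mathbf M^\flat$ of \cite[Section 2]{Ara26}.) Declaring $\mathbf 1$ a strict unit makes $\M^+$ symmetric monoidal, and the functor $\pi:\M^+\to\M$ with $\pi(\mathbf 1)=\I_\M$ is faithful and strong monoidal. Let $\pi$ create the weak equivalences. They are stable under tensor products, by the pushout-product and unit axioms. Cofibrant replacement $Q:\M\to\M^+$ comes with natural weak equivalences $Q\pi\to\id$ and $\pi Q\to\id$. So $\M^+[\W^{-1}]\simeq\M_\infty$, and Proposition \ref{prop: facts}(c) makes this symmetric monoidal under the derived tensor product. If $\I_\M$ is cofibrant, then $\pi:\M^+\to\M_c$ identifies this structure with the usual one.

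Extend $L$ to $L^+:\M^+\to\N^+$ by sending $\mathbf 1$ to $\mathbf 1$, and $X\to\I_\M$ to the composite $LX\to L\I_\M\to\I_\N$. Take as structure maps those of $L$ on cofibrant objects, and identities whenever $\mathbf 1$ is involved. Their naturality for morphisms $X\to\mathbf 1$ is the counit axiom of $L$. Since $L$ is weak monoidal, the oplax functor $L^+$ preserves weak equivalences and its structure maps are weak equivalences. Now apply Proposition \ref{prop: facts}(c). The last claim follows because the derived functor of a Quillen equivalence is an equivalence.
\end{proof}

We can now state the main result. Its proof occupies Sections \ref{sec: approx} to \ref{sec: functors}.

\begin{thm}\label{thm: main}
Fix an infinite cardinal $\mu$. To every presentably symmetric monoidal $\infty$-category $\cC$ one can assign a simplicial, combinatorial, left proper, symmetric monoidal model category $\M(\cC)$ with cofibrant unit, and a symmetric monoidal equivalence $\M(\cC)_\infty\simeq\cC$, so that the following hold for all $\cC$ and $\cD$.
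\begin{enumerate}[label=\textup{(\roman*)}]
\item The functor \eqref{eq: derive} induces equivalences of $\infty$-categories:
\begin{align*}
\WQ\big(\M(\cC),\M(\cD)\big)[\W^{-1}]&\xrightarrow{\ \simeq\ }\Fun^{L,\otimes}(\cC,\cD),\\
\OQ\big(\M(\cC),\M(\cD)\big)[\W^{-1}]&\xrightarrow{\ \simeq\ }\Fun^{L,\opl}(\cC,\cD),
\end{align*}
where $\W$ consists of the monoidal transformations that are weak equivalences on cofibrant objects.
\item Every symmetric monoidal left adjoint $\cC\to\cD$ is equivalent to the derived functor of a strong monoidal left Quillen functor $\M(\cC)\to\M(\cD)$.
\item For every locally $\mu$-bounded operad $O$, the natural functor:
\[
\CoAlg_O\big(\M(\cC)_c\big)[\W^{-1}]\longrightarrow\CoAlg_O(\cC),
\]
is an equivalence, where $\W$ consists of the maps that are weak equivalences at each color.
\end{enumerate}
\end{thm}

The choice $\mu=\aleph_0$ already gives (i) and (ii), and gives (iii) for the associative and the commutative operads.

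\section{Discrete Approximation of Coalgebras}\label{sec: approx}

In this section we fix $\mu$ and $\cC$. The $\mu$-bounded operads form a set up to isomorphism. For each such $O$, the presentable $\infty$-category $\CoAlg_O(\cC)$ has a small dense full subcategory. Choose a small full subcategory $\cC_0\subseteq\cC$ that contains the unit and the values of all these coalgebras, and is closed under tensor products, retracts, and coproducts of at most $\mu$ objects. By Remark \ref{rem: dense}:
\begin{equation}\label{eq: C0}
\CoAlg_O(\cC_0)\subseteq\CoAlg_O(\cC)\quad\text{is dense for every $\mu$-bounded $O$.}
\end{equation}

\subsection{Day Convolution}

Let $\A$ be a small symmetric monoidal category. We give the category $\sPSh(\A)$ of simplicial presheaves the projective model structure and the Day convolution, which is computed in each simplicial degree. We identify an object $a$ with the presheaf it represents, and presheaves of sets with constant simplicial presheaves. The tensor of a simplicial set $K$ with $X$ is written $K\cdot X$.

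The generating (trivial) cofibrations are the maps $i\cdot a$, where $i$ is a boundary (horn) inclusion. The pushout-product of $i\cdot a$ and $i'\cdot a'$ is $(i\,\square\,i')\cdot(a\otimes a')$. So $\sPSh(\A)$ is a symmetric monoidal model category with cofibrant unit. Its Dwyer-Kan localization is $\cP(\A)$ by \cite[4.2.4.4]{HTT}. The derived tensor product preserves colimits in each variable and makes the Yoneda embedding symmetric monoidal, so it is the Day convolution \cite[4.8.1.12]{HA}. For $\cD$ presentably symmetric monoidal, we have $\Fun^{L,\otimes}(\cP(\A),\cD)\simeq\Fun^\otimes(\A,\cD)$ by \cite[4.8.1.10]{HA}.

An oplax functor $T:\A\to\sPSh(\A')$ has a colimit-preserving extension:
\[
T_!:\sPSh(\A)\longrightarrow\sPSh(\A'),\qquad T_!X=\int^{a}X(a)\cdot T(a).
\]
Since $T_!(X\otimes Y)\cong\int^{a,b}(X(a)\times Y(b))\cdot T(a\otimes b)$, the functor $T_!$ is oplax, naturally in $T$. It is strong monoidal if $T$ is.

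\begin{lem}\label{lem: assembly}
Let $L$ be an oplax functor to $\sPSh(\A')$, defined on a full symmetric monoidal subcategory of presheaves of sets on $\A$ that contains $\A$. Then the canonical map $(L|_\A)_!X\to LX$ is a monoidal transformation.
\end{lem}

\begin{proof}
The map is the identity on the unit, which is representable. Compatibility with tensor products can be checked on the copy of $L(a\otimes b)$ indexed by $x:a\to X$ and $y:b\to Y$. There the two maps to $LX\otimes LY$ are the two composites in the naturality square, for $(x,y)$, of the structure map of $L$.
\end{proof}

\begin{defi}
For an operad $P$, let $\A(P)=\Env(P)\op$. Let $\E(P)$ be the category of presheaves of sets on $\A(P)$ that are retracts of coproducts of at most $\mu$ representables. It is a small full symmetric monoidal subcategory of $\sPSh(\A(P))_c$. For a $\mu$-bounded operad $O$, we put:
\[
\G_O(P)=\CoAlg_O(\E(P)).
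\]
\end{defi}

A map of operads $t:P\to P'$ induces a strong monoidal functor $\E(t)$ by left Kan extension. A natural transformation $t\to t'$ of such maps induces a monoidal transformation $\E(t')\to\E(t)$. Sending a color to its one-term list gives a map of operads $\eta:P\to\E(P)\op$.

\begin{lem}\label{lem: continuity}
If $O$ is $\mu$-bounded, then $\G_O$ preserves $\mu^+$-directed colimits up to equivalence.
\end{lem}

\begin{proof}
The category $\E(P)$ is naturally equivalent to the idempotent completion of the category of families $(a_i)_{i\in I}$ in $\A(P)$ with $|I|\le\mu$. A morphism of families $(a_i)\to(b_j)$ is a map $\varphi$ of index sets together with morphisms $a_i\to b_{\varphi(i)}$, and the tensor product is $(a_i\otimes b_j)_{i,j}$. Thus an object or a morphism of $\G_O(P)$ involves at most $\mu$ colors and operations of $P$, subject to at most $\mu$ equations. Equality of two morphisms also amounts to at most $\mu$ equations. In a $\mu^+$-directed colimit, such data and equations occur at some stage.
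\end{proof}

\subsection{The Inductive Step}

By a \emph{pair} $(P,g)$ we mean an operad $P$ with a map of $\infty$-operads $g:P\to\cC_0\op$. It determines a symmetric monoidal functor $\A(P)\to\cC_0$, and hence a symmetric monoidal left adjoint:
\[
\ell_g:\cP(\A(P))\longrightarrow\cC.
\]
This restricts to a symmetric monoidal functor $\gamma_g:\E(P)\to\cC_0$, which preserves coproducts of at most $\mu$ objects and satisfies $\gamma_g\op\eta\simeq g$. For a $\mu$-bounded $O$, we get a functor:
\[
q_g:\G_O(P)\longrightarrow\CoAlg_O(\cC_0).
\]
Let $\cL_O(P,g)$ be the localization of $\G_O(P)$ at the maps inverted by $q_g$, and let $\bar q_g$ be the induced functor on it. If $t:P\to P'$ satisfies $g't\simeq g$, then $\gamma_{g'}\E(t)\simeq\gamma_g$, so $t$ induces a functor $t_*:\cL_O(P,g)\to\cL_O(P',g')$.

\begin{prop}\label{prop: step}
For every pair $(P,g)$ there are a pair $(P',g')$ and a map $t:P\to P'$ with $g't\simeq g$, having the following property. For every $\mu$-bounded $O$, there is a functor $s:\CoAlg_O(\cC_0)\to\cL_O(P',g')$ such that:
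\[
\bar q_{g'}\circ s\simeq\id,\qquad s\circ\bar q_g\simeq t_*.
\]
\end{prop}

\begin{proof}
Put $\cV=\cC_0\op$ and $F=\E(P)\op$. For a category $J$, let $J^{\amalg}$ be the coCartesian $\infty$-operad of \cite[2.4.3.1]{HA}. It is an ordinary operad, in which an operation $(j_1,\dots,j_n)\to j$ is a family of morphisms $j_i\to j$. By \cite[2.4.3.18]{HA}, there is a natural equivalence:
\begin{equation}\label{eq: cocart}
\Alg_{J^{\amalg}\times O}(-)\simeq\Fun\big(J,\Alg_O(-)\big),
\end{equation}
where the product is taken in $\infty$-operads.

\emph{Step 1: a diagram of ordinary categories.} Let $\cK\subseteq\CAlg(\Cat)$ be the small full subcategory spanned by $F$ and the envelopes $\Env([n]^{\amalg}\times O)$, for $n\ge0$ and $O$ $\mu$-bounded. All its objects are ordinary symmetric monoidal categories. By \cite[4.2.3.14]{HTT}, there is a small ordinary category $J$ with a cofinal functor to the comma $\infty$-category $\cK_{/\cV}$. This gives a diagram $K:J\to\cK$ with a cocone to $\cV$.

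The presheaf $\Map(-,\cV)$ on $\cK$ is the colimit of the representables over it, so it is $\colim_J\Map(-,K_j)$. Evaluating at $\Env([n]^{\amalg}\times O)$ and using \eqref{eq: cocart}, we find:
\[
\colim_{j\in J}\Map\big([n],\Alg_O(K_j)\big)\simeq\Map\big([n],\Alg_O(\cV)\big).
\]
The functor $\Cat\to\cP(\Delta)$ is fully faithful, so it reflects colimits. Therefore, for every $\mu$-bounded $O$, the cocone induces an equivalence:
\begin{equation}\label{eq: colim}
\colim_{j\in J}\Alg_O(K_j)\simeq\Alg_O(\cV).
\end{equation}

\emph{Step 2: the operad $P'$.} By \eqref{eq: cocart} for the commutative operad, $K$ is a $J^{\amalg}$-algebra in $\Cat$. By \cite[2.4.2.4, 2.4.2.5]{HA}, it classifies a coCartesian fibration of $\infty$-operads $P'^{\otimes}\to J^{\amalg}$. The base and the fibers are equivalent to ordinary categories, so the mapping spaces of $P'^\otimes$ are discrete. We may therefore take $P'$ to be an operad. The constant diagram at $\cV$ classifies $J^{\amalg}\times\cV$, so the cocone gives a map:
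\[
g':P'\longrightarrow J^{\amalg}\times\cV\longrightarrow\cV.
\]
Since $F$ is in $\cK$, Step 1 shows that $\gamma_g\op:F\to\cV$ factors through some $K_j$ as a symmetric monoidal functor. Composing with the inclusion of the fiber $K_j\to P'$, we get a map of operads $\tau:F\to P'$ with $g'\tau\simeq\gamma_g\op$. Set $t=\tau\eta$. Then $g't\simeq g$.

\emph{Step 3: the functor $s$.} Let $\cE\to J$ be the coCartesian fibration classified by $j\mapsto\Alg_O(K_j)$. The pullback of $P'^\otimes$ along $J\times\Fin\to J^{\amalg}$, viewed over $J$, is classified by $j\mapsto K_j^\otimes$. Hence the evaluation maps $\Alg_O(K_j)\times O^\otimes\to K_j^\otimes$ assemble to a map $\cE\times O^\otimes\to P'^\otimes$ over $\Fin$, that is, to a functor $\cE\to\Alg_O(P')$. This construction is natural in the diagram $K$. Comparing with the constant diagram, we see that the composite:
\[
\cE\longrightarrow\Alg_O(P')\xrightarrow{\ g'_*\ }\Alg_O(\cV),
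\]
is the functor determined by the cocone. By \eqref{eq: colim} and \cite[3.3.4.3]{HTT}, it exhibits $\Alg_O(\cV)$ as the localization of $\cE$ at the coCartesian edges.

Let $\W'$ be the class of maps inverted by $g'_*$. The coCartesian edges of $\cE$ are sent to $\W'$, so we obtain a functor $\sigma:\Alg_O(\cV)\to\Alg_O(P')[\W'^{-1}]$ with $g'_*\sigma\simeq\id$. Restricting to the fiber of $\cE$ used to define $\tau$ gives $\sigma\circ(\gamma_g\op)_*\simeq\tau_*$. Compose $\sigma$ with the functor induced by $\eta':P'\to\E(P')\op$ and take opposites. This is the functor $s$, and $\bar q_{g'}s\simeq\id$. Moreover, $s\circ q_g$ is induced by the oplax functor:
\[
T=(\eta'\tau)\op:\E(P)\longrightarrow\E(P'),
\]
which satisfies $\gamma_{g'}T\simeq\gamma_g$ as oplax functors.

\emph{Step 4: comparison of $T$ and $\E(t)$.} Write $\A=\A(P)$. The two functors restrict to the same $P$-coalgebra $\eta't$. So the structure maps of $T$ give maps:
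\[
T(p_1\otimes\dots\otimes p_n)\longrightarrow T(p_1)\otimes\dots\otimes T(p_n)\cong\E(t)(p_1\otimes\dots\otimes p_n),
\]
for all colors $p_i$. They are compatible with tensor products and permutations, by the axioms of an oplax functor. They are natural for a morphism $p\to p_1\otimes\dots\otimes p_n$ given by an operation of $P$, since the two $P$-coalgebras agree. Such morphisms and the permutations generate $\A$ under composition and tensor product. We thus have a monoidal transformation $T|_\A\to\E(t)|_\A$. With Lemma \ref{lem: assembly}, we obtain monoidal transformations of oplax functors $\E(P)\to\E(P')$:
\[
\E(t)\longleftarrow(T|_\A)_!\longrightarrow T.
\]
On representables, the right map is an isomorphism, and the left map is inverted by $\gamma_{g'}$ because $\gamma_{g'}T\simeq\gamma_g$ is symmetric monoidal. After composition with $\gamma_{g'}$, all three functors preserve coproducts of at most $\mu$ objects. Hence $\gamma_{g'}$ inverts both transformations on all of $\E(P)$. So $T$ and $\E(t)$ induce equivalent functors $\G_O(P)\to\cL_O(P',g')$, and $s\bar q_g\simeq t_*$.
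\end{proof}

\subsection{The Approximation Theorem}

\begin{prop}\label{prop: tower}
There is a pair $(\tilde P,\tilde g)$ such that $q_{\tilde g}:\G_O(\tilde P)\to\CoAlg_O(\cC_0)$ is a localization for every $\mu$-bounded $O$.
\end{prop}

\begin{proof}
Define a tower of pairs $(P_\beta,g_\beta)$ for $\beta\le\mu^+$. Start with the empty operad, use Proposition \ref{prop: step} at successor ordinals, and take colimits at limit ordinals. The last step is possible because filtered colimits of operads are colimits of $\infty$-operads. Let $(\tilde P,\tilde g)$ be the final pair. By Lemma \ref{lem: continuity}:
\[
\cL_O(\tilde P,\tilde g)\simeq\colim_{\beta<\mu^+}\cL_O(P_\beta,g_\beta).
\]
The functors $\Map([n],-)$ preserve filtered colimits and jointly detect equivalences. Applying one of them to $\bar q_{\tilde g}$, we get a map of spaces $f:Z=\colim Z_\beta\to Z'$. By Proposition \ref{prop: step}, the map $f$ has a section up to homotopy, and each structure map $\iota_\beta:Z_\beta\to Z$ is homotopic to $s_\beta f\iota_\beta$ for some $s_\beta:Z'\to Z$.

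Any two points of $Z$, and any sphere in $Z$, come from some $Z_\beta$. The second property therefore shows that $f$ is injective on $\pi_0$ and on all homotopy groups. The section then shows that $f$ is bijective on $\pi_0$ and surjective on all homotopy groups. So $f$ is an equivalence.
\end{proof}

The operad $\tilde P$ may be much larger than $\mu$. To use the same model as a source and as a target of Quillen functors, we replace it by a locally $\mu$-bounded operad.

\begin{thm}\label{thm: approx}
There is a pair $(P,g)$, with $P$ locally $\mu$-bounded, such that $\G_O(P)\to\CoAlg_O(\cC)$ is dense for every $\mu$-bounded $O$.
\end{thm}

\begin{proof}
Let $\Lambda_0$ be the set of operations of $\tilde P$, regarded as a discrete poset. Given $\Lambda_\beta$, form $\Lambda_{\beta+1}$ by adding one new element for each subset $S\subseteq\Lambda_\beta$ with $|S|\le\mu$. Its strict predecessors are the elements less than or equal to some member of $S$. Take unions at limit ordinals, and let $\Lambda=\Lambda_{\mu^+}$. This poset is $\mu^+$-directed, and each element has at most $\mu$ predecessors. Let $\tilde P_\lambda\subseteq\tilde P$ be the suboperad generated by the elements of $\Lambda_0$ that are $\le\lambda$. These suboperads are $\mu$-bounded, they increase with $\lambda$, and their union is $\tilde P$.

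Let $P$ have colors $(\lambda,p)$, where $p$ is a color of $\tilde P_\lambda$. The operations $((\lambda_i,p_i))_i\to(\lambda,p)$ are the operations $(p_i)_i\to p$ of $\tilde P_\lambda$ if all $\lambda_i\le\lambda$, and there are none otherwise. Then $P$ is locally $\mu$-bounded. Let $\pi:P\to\tilde P$ be the projection and $g=\tilde g\pi$.

Let $P_\lambda\subseteq P$ be the full suboperad on the colors $(\lambda',p)$ with $\lambda'\le\lambda$. The projection $\pi_\lambda:P_\lambda\to\tilde P_\lambda$ has the section $i(p)=(\lambda,p)$. The identity operations of $\tilde P$ define a natural transformation $\id\to i\pi_\lambda$, which $\pi_\lambda$ sends to the identity. Lemma \ref{lem: retract}, with $H=\G_O(i)$ and $\alpha=R=\G_O(\pi_\lambda)$, shows that $\G_O(\pi_\lambda)$ is a localization. By Lemma \ref{lem: continuity}, $\G_O(\pi)$ is the colimit over $\Lambda$ of these functors, so it is absolutely dense. We conclude by Proposition \ref{prop: tower}, \eqref{eq: C0} and Remark \ref{rem: dense}.
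\end{proof}

\section{The Rigidification of Coalgebras}\label{sec: coalg}

For each $\cC$ we now choose a pair $(P,g)$ as in Theorem \ref{thm: approx}. We abbreviate $\A=\A(P)$, $\E=\E(P)$ and $\ell=\ell_g$.

\subsection{The Model Category}

\begin{lem}\label{lem: reflective}
The right adjoint of $\ell:\cP(\A)\to\cC$ is fully faithful.
\end{lem}

\begin{proof}
Theorem \ref{thm: approx} for the trivial operad says that $\cC\to\cP(\E)$ is fully faithful. This functor is the right adjoint of $\ell$, followed by the restricted Yoneda functor $\cP(\A)\to\cP(\E)$. The latter is fully faithful because $\E$ contains the representables.
\end{proof}

\begin{defi}
Let $\M(\cC)$ be the left Bousfield localization of $\sPSh(\A)$ whose weak equivalences are the maps inverted by $\ell$.
\end{defi}

By Lemma \ref{lem: reflective}, $\ell$ is an accessible symmetric monoidal localization. By \cite[2.3]{NSa}, $\M(\cC)$ therefore exists, it is a simplicial, combinatorial, left proper, symmetric monoidal model category, and $\ell$ induces a symmetric monoidal equivalence $\M(\cC)_\infty\simeq\cC$. Its cofibrations are the projective ones, so its unit is cofibrant.

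\subsection{Strict Coalgebras}

Fix a locally $\mu$-bounded operad $O$. Let $\G\subseteq\CoAlg_O(\E)$ be the small full subcategory of coalgebras $G$ such that $G(o)$ is empty for all but at most $\mu$ colors $o$.

\begin{lem}\label{lem: locally dense}
The functor $q:\G\to\CoAlg_O(\cC)$ induced by $\gamma_g$ is dense.
\end{lem}

\begin{proof}
Call a set $U$ of colors \emph{closed} if it contains the inputs of every operation whose output is in $U$. We also write $U$ for the full suboperad on these colors. Any set of at most $\mu$ colors lies in a closed set with at most $\mu$ elements, and such a closed set is a $\mu$-bounded operad.

Let $U$ be closed, and let $Z$ and $Y$ be in $\CoAlg_O(\cC)$, with $Z(o)$ initial for $o\notin U$. We claim that:
\begin{equation}\label{eq: support}
\Map(Z,Y)\xrightarrow{\ \simeq\ }\Map(Z|_U,Y|_U).
\end{equation}
View $Z$ as a functor $O^\otimes\to(\cC\op)^\otimes$, and let $p:(\cC\op)^\otimes\to\Fin$ be the projection. For $x$ in $O^\otimes$, let $x\to x_U$ be the inert map discarding the entries outside $U$. As $U$ is closed, it is initial among the maps from $x$ to objects of $U^\otimes$. Its image under $Z$ is $p$-Cartesian, because the discarded entries are sent to terminal objects of $\cC\op$. So $Z$ is a $p$-right Kan extension of its restriction to $U^\otimes$, and \eqref{eq: support} follows from the dual of \cite[4.3.2.17]{HTT}.

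Now fix $Y$ and a color $o$. Let $U$ range over the directed family of closed sets with $o\in U$ and $|U|\le\mu$. Then $\G$ is the union of the full subcategories $\G_U$ of coalgebras that are empty outside $U$, and restriction is an equivalence $\G_U\simeq\CoAlg_U(\E)$. By \eqref{eq: support} and Theorem \ref{thm: approx} for $U$, the colimit of $(qG)(o)$ over all $qG\to Y$ with $G$ in $\G_U$ is $Y(o)$. Passing to the filtered colimit over $U$, the same holds for $\G$. We conclude by Proposition \ref{prop: facts}(b).
\end{proof}

Colimits of strict coalgebras are computed at each color, and Day convolution is computed in each simplicial degree. So we have an adjunction:
\[
H:\sPSh(\G)\rightleftarrows\CoAlg_O(\sPSh(\A)):R,\qquad HZ=\int^{G}Z(G)\cdot G,\qquad (RX)_n=\mathsf{Hom}(-,X_n).
\]
For each color $o$, the functor $Z\mapsto(HZ)(o)$ is left Quillen from the projective model structure to $\M(\cC)$, because every $G(o)$ is cofibrant. Let $Q$ be a projective cofibrant replacement functor on $\sPSh(\G)$.

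\begin{lem}\label{lem: resolution}
For $X$ in $\CoAlg_O(\M(\cC)_c)$, the natural map $HQRX\to X$ is a weak equivalence at each color.
\end{lem}

\begin{proof}
Fix $n$. Since $X(o)$ is projectively cofibrant, $X_n(o)$ is a retract of a coproduct of representables. It is the coproduct of its connected components, and each component is a retract of one representable. The tensor product distributes over coproducts. Hence, for an operation $(o_1,\dots,o_k)\to o$, the structure map sends each component $c$ of $X_n(o)$ into a single summand $c_1\otimes\dots\otimes c_k$, where $c_i$ is a component of $X_n(o_i)$.

Call a set $S$ of components, taken over all colors, \emph{stable} if it contains all these $c_i$ whenever it contains $c$. As $O$ is locally $\mu$-bounded, any set of at most $\mu$ components lies in a stable set with at most $\mu$ elements. Tensor products of inclusions of summands are monomorphisms. So such a stable set defines a subcoalgebra $X_S\subseteq X_n$ that belongs to $\G$, and $X_n$ is the directed union of the $X_S$. A map $G\to X_n$ with $G$ in $\G$ meets at most $\mu$ components, so it factors through some $X_S$ as a map of coalgebras. Thus $(RX)_n=\colim_S\G(-,X_S)$ is a filtered colimit of representables, and the counit $HRX\to X$ is an isomorphism.

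Fix a color $o$ and an object $a$ of $\A$, and let $V:\G\to\mathsf{Set}$ be $V(G)=G(o)(a)$. Then $(HZ)(o)(a)$ is the coend $Z\otimes_\G V$. For a presheaf of sets $Z$, the map from the bar construction $B(Z,\G,V)\to Z\otimes_\G V$ is a weak equivalence when $Z$ is representable. This property is stable under coproducts, retracts and filtered colimits, so it holds in each degree of $RX$ and of $QRX$. Taking diagonals, it holds for $RX$ and $QRX$ themselves. As $B(-,\G,V)$ preserves objectwise weak equivalences, $HQRX\to HRX\cong X$ is a weak equivalence of simplicial sets at $(o,a)$.
\end{proof}

The next result contains Theorem \ref{thm: main}(iii). Its version for subcategories is needed in Section \ref{sec: functors}.

\begin{thm}\label{thm: rigid}
Let $O$ be a locally $\mu$-bounded operad, and let:
\[
\alpha:\CoAlg_O\big(\M(\cC)_c\big)\longrightarrow\CoAlg_O(\cC),
\]
be induced by $\gamma_{\M(\cC)}$. Then $\alpha^{-1}(\cY)\to\cY$ is a localization for every full subcategory $\cY\subseteq\CoAlg_O(\cC)$.
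\end{thm}

\begin{proof}
The functor $\alpha H:\sPSh(\G)_c\to\CoAlg_O(\cC)$ inverts objectwise weak equivalences, so it descends to $\cP(\G)$. At each color, the result is the derived functor of a left Quillen functor, so it preserves colimits. It restricts to $q$ on $\G$. Its right adjoint is therefore the restricted Yoneda functor, which is fully faithful by Lemma \ref{lem: locally dense}. Thus the presentable $\infty$-category $\CoAlg_O(\cC)$ is an accessible localization of $\cP(\G)$. By \cite[A.3.7.3, A.3.7.8]{HTT}, $\alpha H$ is the Dwyer-Kan localization functor of a left Bousfield localization of $\sPSh(\G)$.

By Lemma \ref{lem: hereditary}, $(\alpha H)^{-1}(\cY)\to\cY$ is a localization. By Lemma \ref{lem: resolution}, $QR$ sends $\alpha^{-1}(\cY)$ into $(\alpha H)^{-1}(\cY)$, and $\alpha$ inverts the transformation $HQR\to\id$. Now apply Lemma \ref{lem: retract}.
\end{proof}

\section{The Rigidification of Functors}\label{sec: functors}

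We keep the notation $P$, $\A$ and $\ell$ attached to $\cC$, and let $j:\A\to\cC$ be the restriction of $\ell$. Let $\cD$ be a second presentably symmetric monoidal $\infty$-category. Put $\M=\M(\cC)$ and $\N=\M(\cD)$.

\subsection{Restriction to Representables}

We show that an oplax left adjoint is determined by its restriction to $\A$, first for $\infty$-categories and then for model categories.

\begin{lem}\label{lem: oplax Day}
The functor $j^*:\Fun^{L,\opl}(\cC,\cD)\to\Fun^{\opl}(\A,\cD)$ is fully faithful.
\end{lem}

\begin{proof}
Restriction along $\ell$ is fully faithful, by Lemma \ref{lem: reflective} and Proposition \ref{prop: facts}(c). So we may replace $\cC$ by $\cP(\A)$. For a symmetric monoidal $\cV$, put $\cV^\sharp=\Env(\cV\op)\op$, so that $\Fun^{\opl}(\cV,\cD)\simeq\Fun^\otimes(\cV^\sharp,\cD)$. For lists $b=(b_1,\dots,b_m)$ and $x=(x_1,\dots,x_n)$, we have:
\[
\Map_{\cV^\sharp}(b,x)\simeq\coprod_{f:\{1,\dots,n\}\to\{1,\dots,m\}}\ \prod_{k=1}^m\Map_\cV\Big(b_k,\bigotimes_{f(i)=k}x_i\Big).
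\]
Take $\cV=\cP(\A)$ and $b$ in the full subcategory $\A^\sharp$. This expression then preserves colimits in each variable $x_i$. So the presheaf on $\A^\sharp$ represented by $x$ is the colimit of the representables $(a_1,\dots,a_n)$, indexed by $\prod_i\A_{/x_i}$. Equivalently, the following functor is cofinal:
\begin{equation}\label{eq: cofinal}
\textstyle\prod_i\A_{/x_i}\longrightarrow(\A^\sharp)_{/x}.
\end{equation}

Restriction of \emph{lax} monoidal functors along $u:\A^\sharp\subseteq\cP(\A)^\sharp$ has a left adjoint $u_!$, the operadic left Kan extension \cite[Section 3.1.3]{HA}. Its value at $x$ is a small colimit, indexed by the tuples of objects of $\A^\sharp$ with an active map to $x$. The inclusion of $(\A^\sharp)_{/x}$ in this indexing category has a left adjoint, given by tensor product, so it is cofinal. Hence $u_!$ is the ordinary left Kan extension on underlying functors. In particular it is fully faithful, and restriction is fully faithful on those lax functors whose underlying functor is left Kan extended from $\A^\sharp$.

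It remains to see that a symmetric monoidal $F:\cP(\A)^\sharp\to\cD$ has this property, if it preserves colimits on one-term lists. By \eqref{eq: cofinal}, we need the map:
\[
\colim_{\prod_i\A_{/x_i}}F(a_1)\otimes\dots\otimes F(a_n)\longrightarrow F(x_1)\otimes\dots\otimes F(x_n),
\]
to be an equivalence. It is, since the tensor product of $\cD$ preserves colimits in each variable.
\end{proof}

\begin{rem}\label{rem: Quillen}
A colimit-preserving functor $\M\to\N$ is left Quillen as soon as it preserves cofibrations and weak equivalences between cofibrant objects. Indeed, it is left Quillen for the projective structure, whose generating trivial cofibrations have cofibrant domains. The universal property of left Bousfield localization \cite[3.3.18]{Hir} then applies.
\end{rem}

We do not assume that Quillen functors are simplicial. The next lemma deals with this.

\begin{lem}\label{lem: zigzag}
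For $L$ in $\OQ(\M,\N)$, there is a zig-zag $L\leftarrow L'\to(L|_\A)_!$ in $\OQ(\M,\N)$, natural in $L$, whose maps are weak equivalences on cofibrant objects.
\end{lem}

\begin{proof}
Give the category $\M^{\Delta\op}$ of simplicial objects the degreewise tensor product. The diagonal $\delta^*:\M^{\Delta\op}\to\M$ is strong monoidal, and likewise for $\N$. By doctrinal adjunction \cite{Kel}, its left adjoint $\delta_!$ is oplax and the counit $\delta_!\delta^*\to\id$ is monoidal. The functor $\delta^*$ has two strong monoidal sections, given by $(c_1X)_m=X$ and $(c_2X)_m=X_m$. The counit thus gives monoidal transformations $c_1\leftarrow\delta_!\to c_2$.

Let $\hat L=\delta^*\circ L^{\Delta\op}:\M^{\Delta\op}\to\N$. It is oplax and preserves colimits. We have $\hat Lc_1=L$. The map of Lemma \ref{lem: assembly} is an isomorphism on all presheaves of sets, since $L$ preserves colimits. Hence $\hat Lc_2\cong(L|_\A)_!$ as oplax functors. Setting $L'=\hat L\delta_!$ gives a natural zig-zag of colimit-preserving oplax functors.

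For simplicial sets $K$ and $K'$, let $K\boxtimes K'$ be the bisimplicial set $[m]\mapsto K_m\times K'$. Then:
\[
\hat L\big((K\boxtimes K')\cdot a\big)\cong K\cdot L(K'\cdot a).
\]
The monomorphisms of bisimplicial sets are generated by the external pushout-products of boundary inclusions. Since $L$ is left Quillen and $\N$ is simplicial, $\hat L(-\cdot a)$ sends monomorphisms to cofibrations. Now $\delta_!\Delta^n=\Delta^n\boxtimes\Delta^n$. The subobjects $F\boxtimes F$, for the proper faces $F$ of $\Delta^n$, intersect as the faces do, so $\delta_!\partial\Delta^n$ is their union. Hence $\delta_!\partial\Delta^n\to\delta_!\Delta^n$ is a monomorphism, and $L'$ preserves cofibrations. So does $(L|_\A)_!$, because each $L(a)$ is cofibrant.

At $\Delta^n\cdot a$, the zig-zag consists of the weak equivalences:
\[
L(\Delta^n\cdot a)\longleftarrow\Delta^n\cdot L(\Delta^n\cdot a)\longrightarrow\Delta^n\cdot L(a).
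\]
All three functors preserve colimits and cofibrations. By the gluing lemma and induction on the dimension, the maps are weak equivalences at each $\partial\Delta^n\cdot a$. By cell induction and passage to retracts, they are weak equivalences at every cofibrant object. Finally, Remark \ref{rem: Quillen} shows that $L'$ and $(L|_\A)_!$ are left Quillen.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Part (iii) is Theorem \ref{thm: rigid}. For (i), observe first that the operad underlying $\A\op=\Env(P)$ is locally $\mu$-bounded. Indeed, an operation with output $(p_1,\dots,p_m)$ is given by one operation of $P$ with output $p_k$ for each $k$, a shuffle of their inputs, and a way to cut the resulting list into finitely many pieces. So Theorem \ref{thm: rigid} for $\cD$ applies to the operad $\A\op$, that is, to the functor:
\[
\alpha:\Fun^{\opl}(\A,\N_c)\longrightarrow\Fun^{\opl}(\A,\cD).
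\]

Let $\cZ\subseteq\Fun^{L,\opl}(\cC,\cD)$ be a full subcategory. By Lemma \ref{lem: oplax Day}, $j^*$ identifies it with a full subcategory $\cY$ of $\Fun^{\opl}(\A,\cD)$. Let $T$ be in $\alpha^{-1}(\cY)$, say $\alpha T\simeq Fj$ with $F$ in $\cZ$. As $T$ has cofibrant values, $T_!$ is left Quillen for the projective structure. Its derived functor $\cP(\A)\to\cD$ preserves colimits and extends $Fj$, so its underlying functor is $F\ell$. Hence $T_!$ preserves the weak equivalences of $\M$ between cofibrant objects, and it lies in $\OQ(\M,\N)$ by Remark \ref{rem: Quillen}.

By construction, $j^*\LL L\simeq\alpha(L|_\A)$ naturally in $L$, and $T_!|_\A\cong T$ naturally in $T$. Therefore the composite:
\[
\alpha^{-1}(\cY)\xrightarrow{\ T\mapsto T_!\ }\LL^{-1}(\cZ)\xrightarrow{\ \LL\ }\cZ\xrightarrow[\simeq]{\ j^*\ }\cY,
\]
is defined and is equivalent to $\alpha$. It is a localization by Theorem \ref{thm: rigid}. By Lemma \ref{lem: zigzag}, we may apply Lemma \ref{lem: retract} with $H(T)=T_!$ and $R(L)=L|_\A$. So $\LL^{-1}(\cZ)\to\cZ$ is a localization. For $\cZ=\Fun^{L,\otimes}(\cC,\cD)$ its source is $\WQ(\M,\N)$, and for $\cZ=\Fun^{L,\opl}(\cC,\cD)$ its source is $\OQ(\M,\N)$. This proves (i).

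For (ii), let $F$ be in $\Fun^{L,\otimes}(\cC,\cD)$. By Proposition \ref{prop: facts}(a), the symmetric monoidal functor $Fj$ corresponds to a $P$-coalgebra in $\cD$. Since $P$ is locally $\mu$-bounded, Theorem \ref{thm: rigid} lifts it to a strict $P$-coalgebra in $\N_c$. This is a strong monoidal functor $T:\A\to\N_c$ with $\alpha T\simeq Fj$. Then $T_!$ is a strong monoidal left Quillen functor, and $\LL T_!\simeq F$ by Lemma \ref{lem: oplax Day}.
\end{proof}

\section{Strict Coalgebras in Spectra and Modules}\label{sec: spectra}

A weak monoidal Quillen equivalence always identifies the homotopy coherent coalgebras on its two sides \cite[2.14]{Per}. Between our models, every equivalence comes from such a pair, and the pair also identifies the strict coalgebras.

\begin{cor}
Every symmetric monoidal equivalence $\cC\simeq\cD$ is derived from a single weak monoidal Quillen equivalence $L:\M(\cC)\to\M(\cD)$. For any such $L$ and any locally $\mu$-bounded $O$, the induced functor:
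\[
\CoAlg_O\big(\M(\cC)_c\big)[\W^{-1}]\longrightarrow\CoAlg_O\big(\M(\cD)_c\big)[\W^{-1}],
\]
is an equivalence.
\end{cor}

\begin{proof}
A Quillen pair whose derived functor is an equivalence is a Quillen equivalence, so the first claim follows from Theorem \ref{thm: main}(i). By (iii), the displayed functor is identified with $\CoAlg_O(\LL L)$.
\end{proof}

Following \cite[3.1]{Per}, a symmetric monoidal model category $\M$ with cofibrant unit \emph{satisfies the coassociative}, respectively \emph{cocommutative, rigidification} if the first, respectively second, of the following functors is an equivalence:
\[
\CoAlg(\M_c)[\W^{-1}]\longrightarrow\CoAlg_{\ai}(\M_\infty),\qquad
\CoCAlg(\M_c)[\W^{-1}]\longrightarrow\CoAlg_{\ei}(\M_\infty).
\]

\begin{cor}\label{cor: spectra}
Every presentably symmetric monoidal $\infty$-category is presented by a simplicial, combinatorial, symmetric monoidal model category that satisfies both the coassociative and the cocommutative rigidification. This applies to spectra, to modules over an $\ei$-ring spectrum, and to connective modules over a commutative ring.
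\end{cor}

\begin{proof}
The associative and commutative operads are countable, and their nerves are the $\infty$-operads $\ai$ and $\ei$. Apply Theorem \ref{thm: main}(iii).
\end{proof}

\begin{cor}\label{cor: replace}
Every combinatorial symmetric monoidal model category $\M$ with cofibrant unit is joined, by a zig-zag of strong monoidal left Quillen equivalences, to one that satisfies both rigidifications. In particular this holds for symmetric spectra, for simplicial modules and for non-negatively graded chain complexes.
\end{cor}

\begin{proof}
By the second part of \cite[Theorem A]{Ara26}, two such model categories are joined by such a zig-zag whenever their Dwyer-Kan localizations are equivalent as symmetric monoidal $\infty$-categories. Apply this to $\M$ and to our model of $\M_\infty$. This is the only place where we use that theorem.
\end{proof}

\begin{rem}
Theorem \ref{thm: rigid} also covers coalgebras over a small $\infty$-operad $\mathcal O$, such as $\mathbb E_n$. By \cite{Pra} and \cite{ACP}, $\mathcal O$ is the localization of an operad $O$ at a set $S$ of unary operations. Choose $\mu$ so that $O$ is $\mu$-bounded, and let $\cY$ consist of the $O$-coalgebras that invert $S$. Then $\CoAlg_{\mathcal O}(\cC)\simeq\cY$ is the Dwyer-Kan localization of the strict $O$-coalgebras in $\M(\cC)_c$ on which $S$ acts by weak equivalences.
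\end{rem}

\begin{rem}
A choice of models is unavoidable in Theorem \ref{thm: main}, since (iii) fails for symmetric spectra by \cite[5.5]{Per}. As in \cite[3.1]{Per}, our statements concern coalgebras whose underlying objects are cofibrant. We make no claim about a model structure on the category of all coalgebras in $\M(\cC)$.
\end{rem}

\end{document}
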